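\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{remark}[proposition]{Remark}
\newtheorem{gtur}{GTUR}
\renewcommand{\thegtur}{\Alph{gtur}}
\numberwithin{equation}{section}
\newcommand{\av}[1]{[\![#1]\!]}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb E}
\newcommand{\Var}{\operatorname{Var}}

\title[An optimal uncertainty relation for periodic driving]{Hysteresis and an optimal thermodynamic uncertainty relation for periodically driven Markov chains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Periodic driving can violate the thermodynamic uncertainty relation $y^2\le D\sigma$ between the mean $y$ of a current, its diffusion coefficient $D$ and the entropy production rate $\sigma$. For time-symmetric protocols, the known bounds on $y^2/D$ in terms of $\sigma$ are exponential in the entropy produced per period. We show that the violation is controlled by the hysteresis $a$ of the periodic state, defined as the largest logarithmic ratio between the probabilities of a state at two mirror times. We prove that $y^2\le(2\cosh a-1)D\sigma$, whatever the period and the number of states, and that the factor $2\cosh a-1$ is the best possible for every $a>0$. For arbitrary protocols we prove a relation which is linear in the true entropy production rates of the protocol and of its time reversal. Both results extend to a bound on the large deviation rate function far from its minimum, which reduces to the usual parabolic bound when there is no hysteresis.
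\end{abstract}

\maketitle

\section{Introduction}

In the steady state of a time-homogeneous Markov chain, every current obeys the \emph{thermodynamic uncertainty relation} (TUR) $y^2\le D\sigma$. Here $y$ is the mean of the current, $D$ is its diffusion coefficient and $\sigma$ is the entropy production rate. The TUR was proposed in \cite{BS1} and proved in \cite{GHPE} through a parabolic bound on large deviations (see also \cite{PBS}). It is false for time-periodic rates, since a suitable protocol produces a precise current with arbitrarily little dissipation \cite{BS2}.

Barato, Chetrite, Faggionato and Gabrielli \cite{BaCFG2} derived seven \emph{generalized} relations (GTUR's) for periodic chains, which include results of \cite{BaCFG1,KSP,PvdB}. In the first six, $\sigma$ is replaced by rates that in general are not an entropy production. The seventh extends a result of Proesmans and Van den Broeck \cite{PvdB}. For a time-symmetric protocol of period $\tau$ it reads
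\begin{equation}\label{old}
y^2\le D\,\frac{e^{\tau\sigma}-1}{\tau}\,,
\end{equation}
while for other protocols $\sigma$ gives way to a ``naive'' entropy production rate. As pointed out in \cite[Section 3.5]{BaCFG2}, this bound does not approach the TUR when the amplitude of the driving tends to zero, and the loss grows with the period.

Later work has followed three lines. First, the best bound implied by the fluctuation symmetry was found in \cite{FED,TGGL}. For large $\tau\sigma$ it improves \eqref{old} by a factor of two, so it is still exponential. Second, Proesmans and Horowitz \cite{PH} treated asymmetric protocols by adding the current of the reversed process. Their bound is exponential in the total entropy flow and, as they note, becomes empty at large times; they obtain a linear bound within linear response. Third, Koyuk and Seifert \cite{KS1,KS2} kept the linear dependence on $\sigma$ by replacing $y$ with $y-\Omega\,\partial_\Omega y$, where $\Omega$ is the driving frequency. This form has recently been sharpened at finite times by exact fluctuation--response identities \cite{AE,VVBS}. It involves a response coefficient, and says nothing about $y^2/D$ when the two terms cancel.

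In this paper we determine how much the TUR can fail, in terms of the occupation probabilities alone. Let $\pi(t)$ be the periodic state of a time-symmetric protocol and let
\[
a=\max_{i,t}\Big|\ln\frac{\pi_i(t)}{\pi_i(\tau-t)}\Big|
\]
be its \emph{hysteresis}. We prove that
\begin{equation}\label{new}
y^2\le(2\cosh a-1)\,D\sigma\,,
\end{equation}
and that for no $a>0$ can the factor be lowered. The bound is linear in the dissipation, does not involve the period, and tends to the TUR as the driving is switched off. It is a special case of a GTUR valid for every protocol, in which only true entropy production rates appear. We also bound the rate function on an explicit interval, whereas the counterpart of \eqref{old} in \cite{BaCFG2} is local.

Our starting point is a two-frequency inequality of Koyuk and Seifert \cite[Eq.~(17)]{KS1}, in which we let the ratio of the frequencies be negative. Its cost term mixes the currents of one process with the traffic of another, and a direct estimate of it gives the factor $e^a$. The new ingredients are an identity showing that the forward and reversed processes dissipate in a fixed proportion on each level set of the ratio of their periodic states, and a family of chains that saturates the resulting bound.

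\medskip
\noindent{\bf Outline of the paper}. Section \ref{sec:not} contains the definitions. The results are stated and compared with earlier ones in Section \ref{sec:main}, and illustrated in Section \ref{sec:ex}. In Section \ref{sec:proof} we prove the level set identity (Theorem \ref{th:level}) and the GTUR's. The large deviation bound (Theorem \ref{th:ld}) is proved in Section \ref{sec:ld} and optimality (Theorem \ref{th:opt}) in Section \ref{sec:opt}. Two auxiliary proofs are in the Appendices.

\section{Notation and general framework}\label{sec:not}

\subsection{Models and notation}
Let $X(t)$ be a continuous-time Markov chain on a finite set $V$, with jump rates $w_{ij}(t)$ of period $\tau$. We assume that there is a connected non-oriented graph $(V,E)$ such that $w_{ij}$ and $w_{ji}$ are piecewise continuous, bounded and bounded away from zero if $\{i,j\}\in E$, and vanish otherwise. We orient each edge arbitrarily and write $\sum_e$ for the sum over the resulting pairs $(i,j)$, often dropping the indices. A bar denotes the time average over a period, and $\la f,g\ra=\sum_i f_ig_i$.

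The law of $X(t)$ approaches exponentially fast a strictly positive periodic state $\pi(t)$. It is the only periodic probability solution of
\[
\partial_t\pi_i+\sum_jJ_{ij}=0\,,\qquad J_{ij}=Q_{ij}-Q_{ji}\,,\qquad Q_{ij}=\pi_iw_{ij}\,.
\]
The entropy production rate is $\sigma=\overline{\sum_eJ_{ij}\ln(Q_{ij}/Q_{ji})}$.

We shall use the following integration by parts. If $\rho$ and $\phi$ are periodic and Lipschitz, $K$ is antisymmetric and supported on $E$, and $\partial_t\rho_i+\sum_jK_{ij}=0$, then
\begin{equation}\label{ibp}
\overline{\la\rho,\partial_t\phi\ra}=-\overline{\sum\nolimits_eK_{ij}(\phi_j-\phi_i)}\,.
\end{equation}

\subsection{Empirical functionals}
Let $\alpha_{ij}(t)=-\alpha_{ji}(t)$ and $\gamma_i(t)$ be bounded, piecewise continuous and $\tau$-periodic. As in \cite[Section 3.2]{BaCFG2} we consider
\[
Y^{(n)}=\frac1{n\tau}\sum_{\text{jumps }t\le n\tau}\alpha_{X(t-),X(t)}(t)+\frac1{n\tau}\int_0^{n\tau}\gamma_{X(t)}(t)\,dt\,.
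\]
Its asymptotic mean and diffusion coefficient are
\[
y=\overline{\sum\nolimits_e\alpha J}+\overline{\la\gamma,\pi\ra}\,,\qquad 2D=\lim_{n\to\infty}n\tau\Var Y^{(n)}\,.
\]
The \emph{tilted matrix} has entries $\E\big[e^{\theta\tau Y^{(1)}}\mathbf 1\{X(\tau)=j\}\,\big|\,X(0)=i\big]$, which are positive for real $\theta$. Write its Perron eigenvalue as $e^{\tau\Lambda(\theta)}$. Then $\Lambda$ is real analytic, $\Lambda'(0)=y$ and $\Lambda''(0)=2D$. By the G\"artner--Ellis theorem \cite{DZ}, $Y^{(n)}$ satisfies a large deviation principle with speed $n\tau$ and rate function $I(x)=\sup_\theta\{\theta x-\Lambda(\theta)\}$.

\subsection{Reversed protocol and hysteresis}
For a real $\lambda\ne0$, consider the protocol run at speed $\lambda$, that is, the rates $w_{ij}(\lambda t)$. We write its periodic state as $\pi^\lambda(\lambda t)$. Thus $\pi^\lambda$ has period $\tau$ and
\begin{equation}\label{speed}
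\lambda\,\partial_t\pi^\lambda_i+\sum_jJ^\lambda_{ij}=0\,,\qquad J^\lambda_{ij}=Q^\lambda_{ij}-Q^\lambda_{ji}\,,\qquad Q^\lambda_{ij}=\pi^\lambda_iw_{ij}\,.
\end{equation}
For this process we use the weights $\alpha(\lambda t)$ and $\lambda\gamma(\lambda t)$, which is how heat and work transform. Its mean and entropy production rate are
\[
y_\lambda=\overline{\sum\nolimits_e\alpha J^\lambda}+\lambda\overline{\la\gamma,\pi^\lambda\ra}\,,\qquad
\sigma_\lambda=\overline{\sum\nolimits_eJ^\lambda_{ij}\ln(Q^\lambda_{ij}/Q^\lambda_{ji})}\,.
\]
The case $\lambda=-1$ is the \emph{reversed protocol}, and we mark it by a star: $\pi^*,J^*,y^*,\sigma^*,D^*$. The probabilities $\pi(t)$ and $\pi^*(t)$ are those of the forward and reversed processes at the same point of the protocol. The idea of relating such a pair to dissipation goes back to \cite{KPV}. The \emph{hysteresis} is
\[
a=\max_{i,t}\big|\ln\big(\pi^*_i(t)/\pi_i(t)\big)\big|\,.
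\]

The protocol is \emph{time-symmetric} if $w(\tau-t)=w(t)$. In this case $\pi^*(t)=\pi(\tau-t)$ and $\sigma^*=\sigma$. The functional is \emph{odd} if $\alpha(\tau-t)=\alpha(t)$ and $\gamma(\tau-t)=-\gamma(t)$. Currents with time-independent increments are odd, and so are heat and work under time-symmetric driving. If the protocol is time-symmetric and the functional is odd, then $y^*=y$.

\section{Main results}\label{sec:main}

The three GTUR's below are proved in Section \ref{sec:proof}.

\subsection{GTUR for time-symmetric protocols}

\begin{gtur}\label{A}
If the protocol is time-symmetric and the functional is odd, then
\[
y^2\le(2\cosh a-1)\,D\sigma\,.
\]
\end{gtur}

Since $2\cosh a-1=1+a^2+O(a^4)$, violations of the TUR are of second order in the hysteresis. Conversely, observing $y^2/(D\sigma)=c>1$ shows that $\cosh a\ge(1+c)/2$. Remark \ref{rem:local} gives a finer bound, in which the hysteresis counts only where and when entropy is produced.

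\subsection{GTUR's for arbitrary protocols}
No symmetry is assumed in this subsection.

\begin{gtur}\label{B}
Let $0<z_-\le\pi^*_i(t)/\pi_i(t)\le z_+$ for all $i,t$. Then $z_-\sigma\le\sigma^*\le z_+\sigma$ and
\begin{equation}\label{eqB}
\Big(\frac{y+y^*}2\Big)^2\le D\,\Sigma\,,\qquad \Sigma:=(z_++z_-)\,\sigma^*-z_+z_-\,\sigma\,.
\end{equation}
Moreover
\begin{equation}\label{hyst}
(y+y^*)^2\le(2\cosh a-1)(D+D^*)(\sigma+\sigma^*)\,.
\end{equation}
\end{gtur}

In \eqref{eqB} the fluctuations of the reversed process are not needed. Without its first factor, \eqref{hyst} is the inequality found in \cite[Eq.~(32)]{PH} for steady states in linear response. Here it holds for periodic states at any distance from equilibrium.

\begin{gtur}\label{C}
Let $\lambda\neq0,1$ and let $\pi^\lambda_i(t)/\pi_i(t)\le z_+$ for all $i,t$. Then
\[
\Big(\frac{y_\lambda-\lambda y}{1-\lambda}\Big)^2\le z_+^2\max\{1,\lambda^2\}\,D\sigma\,.
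\]
\end{gtur}

As $\lambda\to1$ one can let $z_+\to1$, and this becomes the relation $(y-\Omega\,\partial_\Omega y)^2\le D\sigma$ of \cite{KS1}. GTUR \ref{C} allows the derivative to be replaced by a finite difference of any size, while the cost remains the entropy production of the original process.

\subsection{A bound on the rate function}

\begin{theorem}\label{th:ld}
With the notation of GTUR \ref{B}, let $s\in\mathbb R$ satisfy $1-s+sz_\pm>0$. Then
\begin{equation}\label{ld}
I\big((1-s)y-sy^*\big)\le s^2\,\frac{(1-s)\Sigma+s\,z_+z_-\sigma^*}{(1-s+sz_+)(1-s+sz_-)}\,.
\end{equation}
In particular, if the protocol is time-symmetric and the functional is odd, then
\begin{equation}\label{ldsym}
I(xy)\le\frac\sigma4\,(1-x)^2\;\frac{1+2(1+x)\sinh^2(a/2)}{1+(1-x^2)\sinh^2(a/2)}\qquad\text{for }|x|<\coth(a/2)\,.
\end{equation}
\end{theorem}

The interval in \eqref{ldsym} always contains $[-1,1]$. For $a=0$ it is the whole line, and \eqref{ldsym} is the parabolic bound of \cite{GHPE,PBS}.

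\subsection{Optimality and comparisons}

\begin{theorem}\label{th:opt}
Fix $a_0>0$. Consider all finite chains with a time-symmetric protocol and hysteresis $a\le a_0$, and all odd functionals with $y\neq0$. Then
\[
\sup\frac{y^2}{D\sigma}=2\cosh a_0-1\,.
\]
The supremum is unchanged if one allows only currents with time-independent increments, and only rates that satisfy detailed balance at each fixed time.
\end{theorem}

It follows that the factor in \eqref{hyst} is optimal too, and so is the curvature of the bound \eqref{ldsym} at $x=1$. The chains that approach the supremum have a growing number of states. We make no optimality claim at a fixed number of states, nor for GTUR \ref{C}.

GTUR \ref{A} is stronger than \eqref{old} exactly when $2\cosh a-1<(e^{\tau\sigma}-1)/(\tau\sigma)$. This holds as soon as $\tau\sigma>2a$, because $(e^{2a}-1)/(2a)\ge e^a\ge2\cosh a-1$. At fixed $a$, the gain over \eqref{old} and over its refinement in \cite{FED} is exponential in $\tau\sigma$. The older bounds remain useful when $a$ is large and $\tau\sigma$ is small. They also apply to increments that are not antisymmetric at each fixed time, which we do not treat.

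\section{Examples}\label{sec:ex}

The hysteresis is small in three common regimes.

\begin{proposition}\label{prop:small}
\begin{itemize}
\item[(i)] Let $w_{ij}(t)=c_{ij}+\eps d_{ij}(t)$ with $|d_{ij}(t)|\le c_{ij}$. Then $a=O(\eps)$ as $\eps\to0$, uniformly in $\tau$ and $d$.
\item[(ii)] Let $w_{ij}(t)=W_{ij}(t/\tau)$, with $W$ fixed, $1$-periodic and of class $C^1$. Then $a=O(1/\tau)$ as $\tau\to\infty$.
\item[(iii)] For the rates in {\rm(ii)}, $a=O(\tau)$ as $\tau\to0$.
\end{itemize}
\end{proposition}

The proof is in Appendix \ref{app:small}. The factor $2\cosh a-1$ is then $1+O(\eps^2)$, $1+O(\tau^{-2})$ and $1+O(\tau^2)$, respectively. Case (i) is the one in which \cite{BaCFG2} notes the weakness of \eqref{old}. In case (ii) the driving need not be weak, and if $\sigma$ has a positive limit the right-hand side of \eqref{old} diverges exponentially.

For the random walk on a ring with rates $k_\pm(t)$ studied in \cite[Section 4.2]{BaCFG2}, both $\pi$ and $\pi^*$ are uniform. Hence $a=0$, and $y^*=y$ for time-independent increments. For these currents our results give the TUR and the parabolic bound, for every protocol.

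\section{Dissipation on level sets and proof of the GTUR's}\label{sec:proof}

Throughout this section $\lambda\ne0,1$.

\subsection{A bound with a mixed cost}
For $\lambda>0$ the next statement is \cite[Eq.~(17)]{KS1}. It can also be obtained by the method of \cite[Theorem 2]{BaCFG2}. We give a proof for both signs of $\lambda$, using the standard martingale formula for the variance (see e.g.\ \cite{AE,VVBS}).

\begin{proposition}\label{prop:mixed}
We have
\[
\Big(\frac{y_\lambda-\lambda y}{1-\lambda}\Big)^2\le2D\;\overline{\sum\nolimits_e\frac{(J^\lambda_{ij})^2}{Q_{ij}+Q_{ji}}}\,.
\]
\end{proposition}

\begin{proof}
Put $b_i=\gamma_i+\sum_jw_{ij}\alpha_{ij}$ and $\beta=\la b,\pi\ra$, so that $\overline\beta=y$. Define
\[
\phi_i(t)=\int_t^\infty\Big(\E\big[b_{X(r)}(r)\,\big|\,X(t)=i\big]-\beta(r)\Big)dr-\int_0^t(\beta(r)-y)\,dr\,.
\]
The first integral converges exponentially, and $\phi$ is periodic and Lipschitz. With $\xi_{ij}=\alpha_{ij}+\phi_j-\phi_i$, the backward Kolmogorov equation gives
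\begin{equation}\label{poisson}
\partial_t\phi_i+\sum_jw_{ij}\xi_{ij}+\gamma_i=y\,.
\end{equation}
Hence, up to a bounded term, $n\tau(Y^{(n)}-y)$ is the compensated sum of $\xi$ over the jumps. This is a martingale, and its quadratic variation gives
\begin{equation}\label{var}
2D=\overline{\sum\nolimits_e(Q_{ij}+Q_{ji})\,\xi_{ij}^2}\,.
\end{equation}
Multiply \eqref{poisson} by $\lambda\pi^\lambda_i$, sum over $i$ and average in time. By \eqref{ibp} and \eqref{speed}, the first term becomes $\overline{\sum_eJ^\lambda(\alpha-\xi)}$. The second becomes $\lambda\overline{\sum_eJ^\lambda\xi}$. Therefore
\[
y_\lambda-\lambda y=(1-\lambda)\,\overline{\sum\nolimits_eJ^\lambda\xi}\,,
\]
and we conclude by the Cauchy--Schwarz inequality and \eqref{var}.
\end{proof}

\subsection{The level set identity}
The logarithmic mean $\Theta(p,q)=(p-q)/\ln(p/q)$, with $\Theta(p,p)=p$, satisfies
\begin{equation}\label{logmean}
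\frac1{\Theta(p,q)}=\int_0^1\frac{du}{(1-u)p+uq}\ \ge\ \frac2{p+q}\,.
\end{equation}
This suggests viewing each edge $(i,j)$ as a segment with coordinate $u\in[0,1]$. We set
\begin{gather*}
A=(1-u)Q_{ij}+uQ_{ji}\,,\qquad A^\lambda=(1-u)Q^\lambda_{ij}+uQ^\lambda_{ji}\,,\\
z=A^\lambda/A\,,\qquad v=J_{ij}/A\,,\qquad v_\lambda=J^\lambda_{ij}/A^\lambda\,.
\end{gather*}
These are functions of the edge, of $u$ and of $t$. At $u=0$ and $u=1$, $z$ equals $z_i:=\pi^\lambda_i/\pi_i$ and $z_j$ respectively. In between, it is a weighted mean of these two values. Since $\partial_uA=-J_{ij}$ and $\partial_uA^\lambda=-J_{ij}^\lambda$,
\begin{equation}\label{dz}
\partial_uz=z\,(v-v_\lambda)\,.
\end{equation}
For a function $F$ of the same variables, write $\av{F}=\overline{\sum_e\int_0^1AF\,du}$. By \eqref{logmean} and Proposition \ref{prop:mixed},
\begin{equation}\label{three}
\sigma=\av{v^2}\,,\qquad\sigma_\lambda=\av{z\,v_\lambda^2}\,,\qquad
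\Big(\frac{y_\lambda-\lambda y}{1-\lambda}\Big)^2\le D\,\av{z^2v_\lambda^2}\,.
\end{equation}

\begin{theorem}\label{th:level}
For every continuous function $h$ on $(0,\infty)$,
\begin{equation}\label{level}
\av{h(z)\,(v-v_\lambda)(v_\lambda-\lambda v)}=0\,.
\end{equation}
In particular, for the reversed protocol, $\av{h(z)\,v_*^2}=\av{h(z)\,v^2}$.
\end{theorem}

\begin{proof}
Choose $f\in C^2(0,\infty)$ with $z^2f''(z)=h(z)$. Put $f_0(z)=f(z)-zf'(z)$, so that $f_0'=-zf''$. By the equations for $\pi$ and $\pi^\lambda$,
\begin{align*}
\lambda\,\partial_t\sum_i\pi_if(z_i)
&=\sum_i\Big(f'(z_i)\,\lambda\,\partial_t\pi_i^\lambda+\lambda f_0(z_i)\,\partial_t\pi_i\Big)\\
&=\sum\nolimits_e\Big(J^\lambda_{ij}\big[f'(z_j)-f'(z_i)\big]+\lambda J_{ij}\big[f_0(z_j)-f_0(z_i)\big]\Big)\\
&=\sum\nolimits_e\int_0^1f''(z)\,\partial_uz\,\big(J^\lambda_{ij}-\lambda zJ_{ij}\big)\,du\,.
\end{align*}
We have $J_{ij}^\lambda-\lambda zJ_{ij}=zA(v_\lambda-\lambda v)$. Together with \eqref{dz}, this shows that the last integrand is $A\,h(z)(v-v_\lambda)(v_\lambda-\lambda v)$. The left-hand side has zero time average by periodicity.
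\end{proof}

\subsection{Proof of GTUR \ref{B} and GTUR \ref{A}}
Take $\lambda=-1$ and define a positive measure $m$ on $[z_-,z_+]$ by $\int h\,dm=\av{h(z)v^2}$. By Theorem \ref{th:level}, the three quantities in \eqref{three} are moments of this one measure:
\begin{equation}\label{moments}
\sigma=\int dm\,,\qquad\sigma^*=\int z\,dm\,,\qquad\Big(\frac{y+y^*}2\Big)^2\le D\int z^2\,dm\,.
\end{equation}
The first two identities give $z_-\sigma\le\sigma^*\le z_+\sigma$. As in the Bhatia--Davis inequality \cite{BD}, we now use
\begin{equation}\label{chord}
z^2\le(z_++z_-)z-z_+z_-\qquad\text{for }z\in[z_-,z_+]\,.
\end{equation}
Integrating against $m$ proves \eqref{eqB}.

For \eqref{hyst} we may assume $y+y^*\ne0$. Apply \eqref{eqB} with $z_\pm=e^{\pm a}$ to the protocol and to its reversal. Then $D,D^*>0$ and
\[
\frac{(y+y^*)^2}{4D}\le2\sigma^*\cosh a-\sigma\,,\qquad\frac{(y+y^*)^2}{4D^*}\le2\sigma\cosh a-\sigma^*\,.
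\]
Add these inequalities and use $1/D+1/D^*\ge4/(D+D^*)$. Finally, GTUR \ref{A} is \eqref{eqB} with $y^*=y$, $\sigma^*=\sigma$ and $z_\pm=e^{\pm a}$. \qed

\begin{remark}\label{rem:local}\rm
For a time-symmetric protocol, the map $t\mapsto\tau-t$ exchanges $(A,v)$ with $(A^*,v_*)$ and $z$ with $1/z$. With Theorem \ref{th:level} this gives $\int h(z)\,dm=\int z\,h(1/z)\,dm$. Taking $h=1$ and $h=z^2$, we get $\int z^2dm=\int(z+z^{-1}-1)\,dm$. Hence odd functionals satisfy
\[
y^2\le D\;\overline{\sum\nolimits_e\big(2\cosh a_{ij}-1\big)\,J_{ij}\ln\frac{Q_{ij}}{Q_{ji}}}\,,
\]
where $a_{ij}(t)=\max\{|\ln z_i(t)|,|\ln z_j(t)|\}$.
\end{remark}

\subsection{Proof of GTUR \ref{C}}
Let $G=(v-v_\lambda)(v_\lambda-\lambda v)$ and $r=(1+\lambda)/(1-\lambda)$. Expanding the products, one checks that
\[
v_\lambda^2-v^2=-r\,(v_\lambda-v)^2-\frac{2G}{1-\lambda}\,,\qquad
v_\lambda^2-\lambda^2v^2=r\,(v_\lambda-\lambda v)^2+\frac{2\lambda G}{1-\lambda}\,.
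\]
By \eqref{level}, $\av{G}=0$. If $|\lambda|\le1$, then $r\ge0$ and the first identity gives $\av{v_\lambda^2}\le\sigma$. If $|\lambda|>1$, then $r<0$ and the second gives $\av{v_\lambda^2}\le\lambda^2\sigma$. We conclude by \eqref{three}, since $z\le z_+$. \qed

\section{Proof of the bound on the rate function}\label{sec:ld}

We need the following inequality, valid for $p,q>0$ and $\zeta\in\mathbb R$:
\begin{equation}\label{par}
p(e^\zeta-1)+q(e^{-\zeta}-1)\ge(p-q)\zeta+\Theta(p,q)\,\zeta^2\,.
\end{equation}
It is the dual form of the single-edge bound of \cite{GHPE}. To prove it, put $F=\ln(p/q)$ and write the left-hand side as $2\sqrt{pq}\,[\cosh(\zeta+F/2)-\cosh(F/2)]$. The function $x\mapsto\cosh\sqrt x$ is convex, and its tangent at $x=F^2/4$ gives the lower bound $\Theta(p,q)(\zeta^2+F\zeta)$.

\begin{proof}[Proof of Theorem \ref{th:ld}]
We use a trial pair in the sense of \cite{BaCFG2}, namely
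\[
\rho=(1-s)\pi+s\pi^*\,,\qquad K=(1-s)J-sJ^*\,.
\]
By the assumption on $s$, $\rho(t)$ is a strictly positive probability. Moreover $\partial_t\rho_i+\sum_jK_{ij}=0$ and
\[
\overline{\sum\nolimits_e\alpha K}+\overline{\la\gamma,\rho\ra}=(1-s)y-sy^*=:x_s\,.
\]

Fix $\theta\in\mathbb R$. Propagating the right Perron eigenvector of the tilted matrix by the Feynman--Kac equation, we obtain a positive periodic function $e^{\psi_i(t)}$ such that
\[
\Lambda(\theta)=\partial_t\psi_i+\theta\gamma_i+\sum_jw_{ij}(e^{\zeta_{ij}}-1)\,,\qquad\zeta_{ij}=\theta\alpha_{ij}+\psi_j-\psi_i\,.
\]
Multiply by $\rho_i$, sum over $i$, average in time and use \eqref{ibp}. With $p=\rho_iw_{ij}$ and $q=\rho_jw_{ji}$, we get
\[
\Lambda(\theta)=\theta x_s+\overline{\sum\nolimits_e\big[p(e^\zeta-1)+q(e^{-\zeta}-1)-K\zeta\big]}\,.
\]
Here $p-q-K=2sJ^*$. By \eqref{par}, each bracket is at least
\[
2sJ^*\zeta+\Theta(p,q)\zeta^2\ \ge\ -s^2(J^*)^2/\Theta(p,q)\,,
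\]
and the last expression does not depend on $\theta$. Also $(1-u)p+uq=A\,d(z)$, where $d(z)=1-s+sz$. Therefore, by \eqref{logmean} and Theorem \ref{th:level},
\[
I(x_s)\le s^2\,\overline{\sum\nolimits_e\frac{(J^*)^2}{\Theta(p,q)}}=s^2\,\av{z^2v_*^2/d(z)}=s^2\int\frac{z^2}{d(z)}\,dm\,.
\]
Let $n(z)=(1-s)\big[(z_++z_-)z-z_+z_-\big]+s\,z_+z_-z$. A direct expansion gives
\[
n(z)\,d(z)-z^2\,d(z_+)\,d(z_-)=(1-s)^2(z_+-z)(z-z_-)\,.
\]
Hence $z^2/d(z)\le n(z)/(d(z_+)d(z_-))$ on $[z_-,z_+]$. Integrating with the help of \eqref{moments} proves \eqref{ld}. To obtain \eqref{ldsym}, take $y^*=y$, $\sigma^*=\sigma$, $z_\pm=e^{\pm a}$ and $x=1-2s$.
\end{proof}

\section{Proof of optimality}\label{sec:opt}

The upper bound in Theorem \ref{th:opt} is GTUR \ref{A}. For the lower bound, \eqref{chord} suggests that the dissipation should take place where $z$ has its two extreme values. We arrange this on a long ring. On one half of the ring the forward law is about $\kappa$ times the reversed one, and on the other half the roles are exchanged.

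\subsection{Step protocols}
It is convenient to work with sequences of complete equilibrations, as in \cite{NSAA}. A \emph{relaxation} is a stochastic matrix $P$ built from a partition of $V$ into blocks and a strictly positive vector $\omega$. Its entries are $P_{ij}=\omega_j/\omega(B)$ if $i,j$ lie in the same block $B$, and $P_{ij}=0$ otherwise.

A \emph{step protocol} is a sequence of relaxations $P_1,\dots,P_\tau$, with vectors $\omega^1,\dots,\omega^\tau$, which is unchanged by $l\mapsto\tau+1-l$ and whose product has positive entries. It comes with an antisymmetric matrix $\alpha$ that is a gradient on each block $B$ of each $P_l$. This means that $\alpha_{ij}=\Phi_j-\Phi_i$ on $B\times B$ for some function $\Phi$ on $B$.

Let $(S_l)$ be the discrete-time chain that applies these matrices cyclically, started in its periodic state. Let $q^l$ be the law of $S_l$. We write $\tau y_{\rm d}$ and $2\tau D_{\rm d}$ for the mean and the asymptotic variance, per period, of $\sum_l\alpha_{S_{l-1}S_l}$. With $H$ the relative entropy, we also set
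\[
\tau\sigma_{\rm d}=\sum_{l=1}^\tau H(q^{l-1}|q^l)\,,\qquad
a_{\rm d}=\max_{i}\ \max_{\substack{0\le l,l'\le\tau\\|l+l'-\tau|\le1}}\big|\ln(q^l_i/q^{l'}_i)\big|\,.
\]

\begin{lemma}\label{lem:step}
Consider the $\tau$-periodic rates $w_{ij}(t)=R\,(P_l)_{ij}+\delta\,\omega^l_j$, for $i\ne j$ and $l-1<t<l$, and the current with increments $\alpha$. As $\delta\downarrow0$ and then $R\to\infty$, we have $(y,D,\sigma)\to(y_{\rm d},D_{\rm d},\sigma_{\rm d})$ and $\limsup a\le a_{\rm d}$.
\end{lemma}

The proof is in Appendix \ref{app:step}. These rates are time-symmetric, and on the $l$-th interval they satisfy detailed balance with respect to $\omega^l$. So it suffices to find, for each $1<\kappa<e^{a_0}$, step protocols with $a_{\rm d}<a_0$ and with $y_{\rm d}^2/(D_{\rm d}\sigma_{\rm d})$ arbitrarily close to $\kappa-1+\kappa^{-1}$.

\subsection{The protocol}
Fix such a $\kappa$. The other parameters are $\eps,\beta\in(0,1)$ and integers $N,K,M\geq2$. Constants in $O(\cdot)$ depend only on $\kappa$. The symbol $o_M(1)$ denotes a term that vanishes as $M\to\infty$ when the other parameters are fixed.

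The state space is $\mathbb Z_{2N}\times\{0,\dots,K\}$. We call the first coordinate the \emph{ring} and the second the \emph{clock}. The clock only serves to make the increments time-independent. On the ring put
\[
(\ell_i,\chi_i)=\begin{cases}(\kappa,+1)&\text{if }1\le i\le N\,,\\(1,-1)&\text{if }1-N\le i\le0\,.\end{cases}
\]
For $0\le k\le K$, let $\nu^k_i=+1$ if $i-k$ is odd and $\nu^k_i=-1$ otherwise. With $Z=N(\kappa+1+\eps)$, define the probabilities
\[
\rho^k_i=\frac{\ell_i+\eps\,\mathbf 1\{\nu^k_i=1\}}{Z}\,,\qquad\eta^k_i=\rho^k_{1-i}\,.
\]

For $1\le k\le K$, the \emph{$k$-pairs} are the sets $\{x,x+1\}$ with $x\equiv k\pmod2$. Each $k$-pair has the same mass under $\rho^{k-1}$ and $\rho^k$. The reflection $i\mapsto1-i$ permutes the $k$-pairs, so the same is true for $\eta^{k-1}$ and $\eta^k$. Let $c^k$ be the law on $\{0,\dots,K\}$ that mixes the point mass at $k$ and the uniform law, with weights $1-\beta$ and $\beta$. We use three operations. Each acts on one coordinate and leaves the other fixed.
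\begin{itemize}
\item A \emph{reset} is one relaxation of the whole ring to a given law.
\item \emph{Round $k$} consists of $M+1$ relaxations within the $k$-pairs. Their conditional laws interpolate linearly from those of $\eta^{k-1}$ to those of $\rho^k$.
\item \emph{Tick $k$} consists of $M+1$ relaxations of the whole clock, to laws that interpolate linearly from $c^{k-1}$ to $c^k$.
\end{itemize}
The first half of the period is
\[
\text{reset to }\rho^0,\ \text{round }1,\ \text{tick }1,\ \dots,\ \text{round }K,\ \text{tick }K,\ \text{reset to }\eta^K.
\]
The second half applies the same relaxations in the opposite order. The two coordinates are independent, and the product of all the matrices is positive. Round $k$ sends $\rho^{k-1}$ to $\rho^k$ in the first half, and $\eta^k$ to $\eta^{k-1}$ in the second.

\subsection{Hysteresis and entropy production}
Suppose first that $\eps=0$. The pairs $\{0,1\}$ and $\{N,N+1\}$ then have mass $(\kappa+1)/Z$, and conditional probabilities between $1/(\kappa+1)$ and $\kappa/(\kappa+1)$. In every other pair the conditional law is uniform at all steps. So all the laws of the ring that occur during a period take values in $[1/Z,\kappa/Z]$. For $\eps>0$ these values change by $O(\eps)/Z$.

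The laws of the clock at steps $l,l'$ with $|l+l'-\tau|\le1$ are at most two interpolation steps apart, so their ratio is $1+o_M(1)$. Hence
\begin{equation}\label{ad}
a_{\rm d}\le\ln\kappa+O(\eps)+o_M(1)\,.
\end{equation}

We turn to $\tau\sigma_{\rm d}$. The resets contribute $O(1)$. Each relaxation in a tick, and each relaxation in a round other than the first one applied, contributes at most a constant (independent of $M$) times $M^{-2}$. Their total is $o_M(1)$.

Now consider the first relaxation applied in a round, in either half of the period. On a pair other than $\{0,1\}$ and $\{N,N+1\}$, it replaces conditional weights proportional to $(\ell+\eps,\ell)$ by weights proportional to $(\ell',\ell'+\eps)$, where $\{\ell,\ell'\}=\{1,\kappa\}$. The two probabilities of the left site are $\frac12+O(\eps)$, and they differ by $\frac\eps4(1+\kappa^{-1})+O(\eps^2)$. Their relative entropy is twice the square of this difference, up to $O(\eps^3)$. The two exceptional pairs have mass $O(1/N)$. Therefore
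\begin{equation}\label{sd}
\tau\sigma_{\rm d}=2K\Big[\frac{\eps^2}8(1+\kappa^{-1})^2+O(\eps^3)+O(1/N)\Big]+O(1)+o_M(1)\,.
\end{equation}

\subsection{The current}
Let $f_k(i)=W\nu^k_i+g\chi_i$, with constants $W,g$ to be chosen, and let $\Phi_c(i)=\sum_{k=1}^cf_k(i)$ for $0\le c\le K$. Give the transition $(i,c)\to(i,c')$ the increment $\Phi_{c'}(i)-\Phi_c(i)$, and give all other transitions the increment zero. This $\alpha$ is time-independent, antisymmetric, and a gradient on every block.

Let $X_k$ and $X'_k$ be the positions on the ring after the step at which its law becomes $\rho^k$ in the first half, and $\eta^k$ in the second half. For $k\ge1$ these are the positions during tick $k$. The path $(X_k)$ has law
\[
\prod_{k=0}^K\rho^k_{i_k}\ \prod_{k=1}^K\frac{\mathbf 1\{i_{k-1},i_k\text{ lie in one $k$-pair}\}}{\rho^k\text{-mass of that pair}}\,,
\]
and $(X'_k)$ has the same law with $\eta$ in place of $\rho$. Because of the resets, these paths are independent of each other and from period to period. By reflection, $(1-X'_k)$ has the law of $(X_k)$.

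Within a tick the increments telescope. With probability at least $1-(2K+1)\beta$, the clock shows its most likely value at the beginning and at the end of every tick of a period. On this event the current in the period is $\sum_kf_k(X_k)-\sum_kf_k(X'_k)$. Since $f_k(1-i)=-f_k(i)$, the latter quantity is the sum of two independent copies of
\[
F=\sum_{k=1}^Kf_k(X_k)\,.
\]
The currents in successive periods form a $1$-dependent sequence. Its law does not depend on $M$, and it is bounded uniformly in $\beta$. Consequently
\begin{equation}\label{clock}
\tau y_{\rm d}\to2\,\E F\,,\qquad2\tau D_{\rm d}\to2\Var F\qquad\text{as }\beta\to0\,.
\end{equation}

We now choose the constants. Define $\mu$ and $g$ by
\[
\mu-g=\frac\eps{\kappa^2(2\kappa+\eps)}\,,\qquad\mu+g=\frac\eps{2+\eps}\,,
\]
so that $g=O(\eps)$ and $\mu=\frac\eps4(1+\kappa^{-3})+O(\eps^2)$. Consider the linear system
\begin{equation}\label{system}
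(\ell_{x+1}+\eps)(\xi_{x+1}+g\chi_{x+1}-\mu)+\ell_x(-\xi_x+g\chi_x-\mu)=0\,,\qquad x\in\mathbb Z_{2N}\,.
\end{equation}
For every vector $\zeta$,
\[
\sum_x\big|(\ell_{x+1}+\eps)\zeta_{x+1}-\ell_x\zeta_x\big|\ge\eps\sum_x|\zeta_x|\,,
\]
so \eqref{system} has a unique solution $\xi$. The vector $(\ell_x^{-2})$ solves all the equations except those with $x=0,N$, where the error is $O(1)$. The same inequality then gives
\begin{equation}\label{xi}
\sum_x|\xi_x-\ell_x^{-2}|=O(1/\eps)\,.
\end{equation}
Set $W=\frac1{2N}\sum_x\xi_x$. Then there is a function $\phi$ on the ring with $\phi_x-\phi_{x-1}=\xi_x-W$.

Let $\Delta_k=\nu^k_{X_k}\xi_{X_k}+g\chi_{X_k}-\mu$, and let $\{x_k,x_k+1\}$ be the $k$-pair containing $X_{k-1}$. Given the past, $X_k$ equals $x_k+1$ or $x_k$, with probabilities proportional to $\ell_{x_k+1}+\eps$ and $\ell_{x_k}$. By \eqref{system}, the $\Delta_k$ are martingale differences. Moreover $x_{k+1}=x_k+\nu^k_{X_k}$ (for $k=K$ this is a definition), and $\nu^k_{X_k}(\xi_{X_k}-W)=\phi_{x_{k+1}}-\phi_{x_k}$. Hence
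\begin{equation}\label{F}
F=K\mu+\sum_{k=1}^K\Delta_k+\phi_{x_1}-\phi_{x_{K+1}}\,,
\end{equation}
and the last two terms are bounded uniformly in $K$. Finally, by \eqref{xi}, uniformly in $k$,
\begin{equation}\label{Delta}
\E\Delta_k^2=\sum_i\rho^k_i\big(\nu^k_i\xi_i+g\chi_i-\mu\big)^2=\frac{1+\kappa^{-3}}{1+\kappa}+O(\eps)+O\big(\eps^{-2}N^{-1}\big)\,.
\end{equation}

\subsection{Conclusion}
Take the limits $M\to\infty$, $\beta\to0$, $K\to\infty$, $N\to\infty$ and $\eps\to0$, in this order. By \eqref{ad}, $a_{\rm d}<a_0$ once $\eps$ is small and $M$ is large. By \eqref{sd}, \eqref{clock}, \eqref{F} and \eqref{Delta},
\[
\frac{y_{\rm d}^2}{D_{\rm d}\,\sigma_{\rm d}}\ \longrightarrow\
\frac{2\cdot\frac1{16}(1+\kappa^{-3})^2}{\frac{1+\kappa^{-3}}{1+\kappa}\cdot\frac18(1+\kappa^{-1})^2}
=\frac{\kappa^3+1}{\kappa(\kappa+1)}=\kappa-1+\kappa^{-1}\,.
\]
Applying Lemma \ref{lem:step} and letting $\kappa\uparrow e^{a_0}$ proves Theorem \ref{th:opt}. \qed

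\appendix

\section{Proof of Lemma \ref{lem:step}}\label{app:step}

For $\delta=0$ the generator on the $l$-th interval is $R(P_l-\mathrm{Id})$. Since $P_l^2=P_l$, its propagator over a time $u$ is
\begin{equation}\label{prop}
e^{-Ru}\,\mathrm{Id}+(1-e^{-Ru})P_l\,.
\end{equation}
The transition matrix over a period is positive, so the periodic state is unique and positive also for $\delta=0$. At fixed $R$, it is continuous in $\delta\ge0$, uniformly in $t$.

For $\delta=0$ the chain stays in one block during each interval, and $\alpha$ is a gradient there. The current in the interval is therefore $\alpha_{X(l-1),X(l)}$. The tilted matrix is continuous in $(\delta,\theta)$. By \eqref{prop}, it converges in the double limit to that of the discrete chain, locally uniformly in $\theta\in\mathbb C$. At $\theta=0$ the limit is a positive matrix, whose leading eigenvalue is simple and isolated. Hence the leading eigenvalue converges uniformly on a complex neighbourhood of $0$, and so do its derivatives at $0$. This gives $y\to y_{\rm d}$ and $D\to D_{\rm d}$. In the same way $\pi(l)\to q^l$.

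By \eqref{prop}, for $\delta=0$ and $l-1\le t\le l$, the vector $\pi(t)$ lies on the segment between $\pi(l-1)$ and $\pi(l)$. This gives $\limsup a\le a_{\rm d}$.

It remains to treat $\sigma$. As $\delta\downarrow0$, pairs of states in different blocks contribute $O(\delta)$, since $Q_{ij}/Q_{ji}$ stays bounded away from $0$ and $\infty$. The other contributions are continuous at $\delta=0$. For $\delta=0$, the rates on the $l$-th interval are reversible with respect to $r=\pi(l-1)P_l$. The entropy produced in this interval is then $H(\pi(l-1)|r)-H(\pi(l)|r)$, which tends to $H(q^{l-1}|q^l)$ as $R\to\infty$. \qed

\section{Proof of Proposition \ref{prop:small}}\label{app:small}

Write the master equation as $\partial_t\pi=\pi L_t$. In each case we show that $\pi(t)$ is close to a reference law that is bounded away from zero. The same argument, applied to the reversed protocol, shows that $\pi^*(t)$ is close to the same law.

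(i) Let $L^c$ and $L^d_t$ be the matrices built from $c$ and $d(t)$, with zero row sums, and let $p$ be the stationary law of $L^c$. The semigroup $e^{rL^c}$ contracts zero-sum vectors exponentially. Hence
\[
\pi(t)-p=\eps\int_0^\infty\pi(t-r)L^d_{t-r}\,e^{rL^c}\,dr=O(\eps)\,,
\]
with a constant that depends only on $c$.

(ii) Let $p(u)$ be the stationary law of the frozen rates $W(u)$, which is of class $C^1$. The zero-sum vector $x(t)=\pi(t)-p(t/\tau)$ solves $\partial_tx=xL_t-\tau^{-1}p'(t/\tau)$. The rates are bounded above and below on $E$, uniformly in $\tau$. By Doeblin's argument, the propagator contracts zero-sum vectors at a uniform exponential rate. Thus $x=O(1/\tau)$.

(iii) We have $\pi(t)=\pi(0)+O(\tau)$, and so $0=\overline{\pi L}=\pi(0)\overline L+O(\tau)$. The generator $\overline L$ does not depend on $\tau$ and is invertible on zero-sum vectors. Hence $\pi(t)$ is within $O(\tau)$ of its stationary law. \qed

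\end{document}
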